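\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb{R}}}
\def\DD{{\mathcal{D}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[De Giorgi's conjecture for non-local operators]{De Giorgi's conjecture in dimension three for non-local operators with finite first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Allen--Cahn equation in $\RR^3$ driven by a symmetric pure jump L\'evy operator which has a finite first moment and satisfies the Hartman--Wintner condition. We prove that a monotone solution tending to a well at one end is one-dimensional. This covers all non-degenerate symmetric stable operators of order larger than one, with arbitrary spectral measure, although the $h$-transform of the linearized equation may be transient. For the cubic nonlinearity we remove the limit assumption for all stable operators of order larger than $\sqrt2$, and for the sum of one-dimensional fractional Laplacians of any order larger than one.
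\end{abstract}

\maketitle

\section{Introduction}\label{SEC1}

De Giorgi \cite{DG} conjectured that a bounded solution of $-\Delta u=u-u^3$ in $\RR^d$, $d\le 8$, with $\partial_du>0$ depends on only one Euclidean variable. This was proved for $d=2$ in \cite{GG}, for $d=3$ in \cite{AC}, and for $d\le 8$ in \cite{S09} under the condition that $u\to\pm1$ as $x_d\to\pm\infty$. The recent preprint \cite{O26} removes this condition. For the fractional Laplacian $(-\Delta)^s$, the case $d=3$ was settled in \cite{CC10,CC14} for $s\ge 1/2$ and in \cite{DSV,DFV} for $s<1/2$, and the preprint \cite{G26} reaches $d=8$ for $s\ge1/2$.

Much less is known for other L\'evy operators. Compactly supported kernels in the plane were treated in \cite{HRSV,RS}, and asymptotically flat solutions for regular anisotropic kernels of order less than one in \cite{DSV}. The result closest to ours is that of Cabr\'e and Serra \cite{CS16}. It concerns monotone solutions in $\RR^3$ with limits $\pm1$, for sums of isotropic fractional Laplacians of orders at least one, and it rests on an extension problem. To our knowledge, the three-dimensional problem has been open for general stable operators, already for $\sum_i(-\partial_i^2)^s$. In this paper we treat it without any rotation invariance, regularity or pointwise bound of the L\'evy measure.

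Let $J$ be a symmetric L\'evy measure on $\RR^3$, and set
\[
Lv(x):=\frac12\int\big(2v(x)-v(x+z)-v(x-z)\big)J(dz),\quad
\psi(\xi):=\int(1-\cos \xi\cdot z)J(dz).
\]
We consider the equation
\begin{equation}\label{EQ1}
Lu=f(u)\quad\text{in }\RR^3,\qquad f=-W',
\end{equation}
under the following standing assumptions:
\begin{description}
\item[(FM)] $\int (|z|^2\wedge|z|)J(dz)<\infty$;
\item[(HW)] $\psi(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$;
\item[(W)] $W\in C^\infty(\RR)$, $W>0$ on $(-1,1)$, $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)>0$.
\end{description}
The Hartman--Wintner condition \textbf{(HW)} makes bounded distributional solutions smooth (Lemma~\ref{LM22}). The main examples are the \emph{stable operators} of order $2s\in(0,2)$, given by
\[
\int g\,dJ=\int_{S^2}\int_\RR g(t\theta)\frac{dt}{|t|^{1+2s}}\,\mu(d\theta),
\]
where $\mu$ is any finite measure not concentrated on a plane through the origin. For them $\psi(\xi)\asymp|\xi|^{2s}$, and \textbf{(FM)} means $s>1/2$.

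\begin{definition}
A solution $u:\RR^3\to[-1,1]$ of \eqref{EQ1} is called
\begin{itemize}
\item[(1)] \emph{monotone} if $\partial_3u>0$ everywhere;
\item[(2)] \emph{one-dimensional} if $u(x)=u_0(e\cdot x)$ for a unit vector $e$ and a function $u_0$.
\end{itemize}
\end{definition}

Our main result is that a monotone solution is one-dimensional as soon as it tends pointwise to $1$ as $x_3\to+\infty$, or to $-1$ as $x_3\to-\infty$ (Theorem~\ref{THM41}). For $f(u)=u-u^3$ no limit assumption is needed if $L$ is any stable operator with $s>1/\sqrt2$, or if $L=\sum_i(-\partial_i^2)^s$ with $s>1/2$ (Theorem~\ref{THM51}).

The classical method \cite{BCN,GG,AC} uses the positive solution $h=\partial_3u$ of the linearized equation. The quotients $\partial_iu/h$ are harmonic for the $h$-transformed Dirichlet form
\begin{equation}\label{EQ1H}
\frac12\iint\big(\sigma(x)-\sigma(x+z)\big)^2h(x)h(x+z)\,dx\,J(dz),
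\end{equation}
and one shows in effect that this form is recurrent. That is false in our setting. If $L=\sum_i(-\partial_i^2)^s$ and $u$ depends only on $x_3$, the first two coordinates of the associated process form a planar stable process, which is transient.

We therefore test the transformed equation with the unit normal of the level sets, and integrate the boundary term by parts along these sets. This replaces the second moment of $J$ by the first. Moving a derivative off the stress is a familiar device for local convex integrals; the work here is to carry it out for an arbitrary jump measure. The quantity we estimate is a non-local, $h$-weighted version of the curvature term of Sternberg and Zumbrun \cite{SZ}.

\section{Estimates for Schr\"odinger equations}\label{SEC2}

The results of this section hold in every dimension. Let $X$ be the L\'evy process with generator $-L$, let $(P_t)$ be its semigroup, and let $G_\Lambda=\int_0^\infty e^{-\Lambda t}P_t\,dt$. Set
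\[
\Pi(R):=\int\big(R^{-2}|z|^2\wedge1\big)J(dz).
\]
We shall use three elementary facts:
\begin{itemize}
\item[(1)] $R\,\Pi(R)\to0$ as $R\to\infty$, by \textbf{(FM)} and dominated convergence;
\item[(2)] $\mathbf P_0(\sup_{r\le t}|X_r|\ge R)\le Ct\,\Pi(R)$, as one sees by removing the jumps larger than $R$ and applying Doob's inequality;
\item[(3)] $P_tG_\Lambda g\le e^{\Lambda t}G_\Lambda g$ for $g\ge0$.
\end{itemize}

\begin{lemma}\label{LM21}
Let $\tau\in(0,1]$, $\Lambda>0$ and $j\ge0$. There is a constant $C$ such that $\sup_{B_1(x)}|\nabla^jP_\tau g|\le C\,G_\Lambda|g|(x)$ for all $x$ and all bounded Borel functions $g$.
\end{lemma}

\begin{proof}
Write the law of $X_t-X_0$ as $p_t*\pi_t$, where $p_t$ comes from the jumps with $|z|\le1$ and $\pi_t$ is compound Poisson with rate $c_0=J(|z|>1)$. The symbol $\psi_1$ of the small jumps is entire, and
\[
\operatorname{Re}\psi_1(\xi+i\eta)\ge\psi_1(\xi)-C_\eta\ge\psi(\xi)-2c_0-C_\eta .
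\]
By \textbf{(HW)} and a shift of contour, $p_t(x)$ is smooth in $x$ and jointly continuous for $t>0$, and $|\nabla^jp_\tau(x)|\le C_\beta e^{-\beta|x|}$ for every $\beta>0$.

Since $p_t(0)>0$, there are $c,r>0$ with $p_t\ge c$ on $B_{2r}$ for $1\le t\le2$. The Chapman--Kolmogorov equation along the balls $B_{r/2}(ix/k)$ gives $p_t(x)\ge c_1^k$ when $1\le k\le t\le k+1$ and $|x|\le kr$. Hence $\int_1^\infty e^{-(\Lambda+c_0)t}p_t(x)dt\ge c_2e^{-\beta|x|}$ for some $\beta$. Also $\pi_t\ge e^{-c_0t}\pi_\tau$ for $t\ge\tau$. Therefore
\[
G_\Lambda|g|\ge c_2\,e^{-\beta|\cdot|}*\pi_\tau*|g|,
\]
and the upper bound on $\nabla^jp_\tau$ with this $\beta$ proves the lemma.
\end{proof}

\begin{lemma}\label{LM22}
Let $V\in C_b^\infty$ and $\lambda\ge\|V\|_\infty$.
\begin{itemize}
\item[(1)] Bounded distributional solutions of $Lu=f(u)$ or of $Lv=Vv$ belong to $C_b^\infty$.
\item[(2)] For every $\Lambda>0$ there is $C$ such that all bounded solutions of $Lv=Vv$ satisfy
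\[
\sup_{B_1(x)}\big(|v|+|\nabla v|+|\nabla^2v|\big)\le C\,G_\Lambda|v|(x).
\]
\item[(3)] If moreover $v\ge0$, then $G_{\lambda+1}v\le v$ and $\sup_{B_1(x)}(v+|\nabla v|)\le Cv(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $u=P_\tau u+\int_0^\tau P_tf(u)dt$. If $\tau|f'|\le1/2$ on the interval $[\inf u,\sup u]$, then $\|u(\cdot+y)-u\|_\infty\le2|y|\,\|\nabla P_\tau u\|_\infty$, so $u$ is Lipschitz. The same argument applies successively to the differentiated equations, and to $v$.

(2) Choose $\tau\le1$ with $\lambda\tau e^{\Lambda\tau}\le1/2$ and put $v_j(x)=\sup_{B_1(x)}|\nabla^jv|$. Suppose that $v_i\le CG_\Lambda|v|$ for all $i<j$. Differentiating $v=P_\tau v+\int_0^\tau P_t(Vv)dt$ and using Lemma~\ref{LM21} and fact (3), we get
\[
v_j\le C_1G_\Lambda|v|+\lambda\int_0^\tau P_tv_j\,dt .
\]
Since $v_j$ is bounded, iteration and fact (3) give $v_j\le2C_1G_\Lambda|v|$.

(3) From $\partial_tP_tv=-P_t(Vv)\le\lambda P_tv$ we get $P_tv\le e^{\lambda t}v$, hence $G_{\lambda+1}v\le v$. Now apply (2).
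\end{proof}

Let $u$ be a solution of \eqref{EQ1} with $|u|\le1$, and put $\omega:=1-u^2$. The functions $1\mp u$ solve linear equations with the smooth potentials $\mp f(u)/(1\mp u)$. Thus Lemma~\ref{LM22}(3) gives
\begin{equation}\label{EQ2W}
\sup_{B_1(x)}\big(\omega+|\nabla u|\big)\le C\omega(x).
\end{equation}

\section{Energy and curvature of the level sets}\label{SEC3}

From now on, $\iint$ denotes integration against $dx\,J(dz)$. Inside such an integral a function $g$ is evaluated at $x$, and $\tilde g$ stands for $g(x+z)$. The map $(x,z)\mapsto(x+z,-z)$ preserves the measure and exchanges $g$ and $\tilde g$.

Fix $\zeta_0\in C_c^\infty(B_2)$ with $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_1$. For $R\ge1$ and $\bar x\in\RR^3$ let $\zeta(x)=\zeta_0((x-\bar x)/R)$ and
\[
E_\zeta(v):=\frac14\iint\zeta(v-\tilde v)^2+\int\zeta W(v)\,dx .
\]
We say that $v$ has \emph{quadratic energy growth} if $E_\zeta(v)\le CR^2$ for all $R\ge1$ and all $\bar x$. The first part of the next lemma is the sliding argument of \cite{AC}; see also \cite{CS16}.

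\begin{lemma}\label{LM31}
Let $v$ be a solution of \eqref{EQ1} with $|v|\le1$.
\begin{itemize}
\item[(1)] If $\partial_ev$ does not change sign and $\lim_{t\to\infty}v(\cdot+te)$ has quadratic energy growth, then so has $v$.
\item[(2)] If $v$ has quadratic energy growth, then $\int_{B_R(\bar x)}(1-v^2)dx\le CR^2$ for all $R\ge1$ and all $\bar x$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $|v-\tilde v|\le C(|z|\wedge1)$ and $\int|\zeta-\tilde\zeta|dx\le CR^2|z|$.

(1) Let $v^t=v(\cdot+te)$ and $k^t=\partial_tv^t$. By the equation,
\[
\frac{d}{dt}E_\zeta(v^t)=\frac12\iint(v^t-\tilde v^t)\,\tilde k^t\,(\tilde\zeta-\zeta).
\]
Since $\int_0^\infty|k^t|dt\le2$ pointwise, \textbf{(FM)} gives $|E_\zeta(v)-E_\zeta(v^t)|\le CR^2$. Let $t\to\infty$.

(2) Testing the equation with $\zeta v$ gives
\[
\int\zeta vf(v)dx=\frac12\iint\zeta(v-\tilde v)^2+\frac12\iint\tilde v(v-\tilde v)(\zeta-\tilde\zeta)\le2E_\zeta(v)+CR^2.
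\]
By \textbf{(W)} there are $c,C>0$ with $c(1-t^2)\le tf(t)+CW(t)$ on $[-1,1]$, and the claim follows.
\end{proof}

In the rest of this section and in \S\ref{SEC4}, $u$ is a monotone solution with quadratic energy growth. For $\eps\in(0,1]$ put
\[
M:=\operatorname{diag}(\eps,\eps,1),\qquad a:=M\nabla u,\qquad h:=a_3=\partial_3u,\qquad n:=a/|a|.
\]
Every component of $a$ solves $Lv=f'(u)v$. Define
\[
D:=(h|\tilde a|+\tilde h|a|)(1-n\cdot\tilde n).
\]
Since $h\le|a|$, we have
\begin{equation}\label{EQ3D}
0\le D\le|a||\tilde a||n-\tilde n|^2\le|a-\tilde a|^2\le C(|z|^2\wedge1).
\end{equation}
For $A\subset\RR^3$ define the \emph{dissipation} and the weighted curvature by
\[
\DD(A):=\iint 1_A\tilde1_A\,D,\qquad\Theta(A):=\int_A\omega h|\nabla n|\,dx .
\]
Constants below do not depend on $\eps$, $R$ or $\bar x$.

\begin{proposition}\label{PRO32}
For all $R\ge1$ and all $\bar x$,
\[
\Theta(B_R(\bar x))\le CR\Big(\DD(B_{4R}(\bar x))^{1/2}+R\,\Pi(R)\Big).
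\]
\end{proposition}

\begin{proof}
Take $\bar x=0$, and write $\Pi=\Pi(R)$ and $\lambda=\|f'(u)\|_\infty$. Put
\[
q(x):=1_{B_{3R}}(x)\int_{|z|\le R}|\tilde a|(1-n\cdot\tilde n)J(dz),\qquad\delta:=G_{\lambda+1}q .
\]
By the symmetry of $G_{\lambda+1}$ and Lemma~\ref{LM22}(3),
\begin{equation}\label{EQ3HD}
\int h\delta\,dx\le\int hq\,dx\le\DD(B_{4R}).
\end{equation}
Fix $x_0\in B_{2R}$, and denote values at $x_0$ by the subscript $0$. Let $a_\perp$ be the component of $a$ orthogonal to $n_0$.

\emph{Step 1.} For $\kappa\in(0,1]$, let $A$ be the linear map which multiplies $n_0$ by $\kappa$ and fixes $n_0^\perp$. Put $N(\xi)=|A\xi|$ and $F=N(a)$. Then $F$ is smooth and bounded, $F\ge|a_\perp|$, and $F_0=\kappa|a_0|$. Euler's identity for $N$ and the equation for $a$ give
\[
-LF=-f'(u)F+\int\big(N(\tilde a)-\nabla N(a)\cdot\tilde a\big)J(dz).
\]
The integrand equals
\[
\frac12|A\tilde a|\,\Big|\frac{An}{|An|}-\frac{A\tilde n}{|A\tilde n|}\Big|^2
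\le\min\Big\{2|\tilde a|,\ \frac{2|\tilde a||n-\tilde n|^2}{|A\tilde n|}\Big\},
\]
and $|A\tilde n|\ge\kappa$. Using the first bound for $|z|>R$ and the second for $|z|\le R$, we obtain
\[
-LF\le\lambda F+4q/\kappa+C\Pi\quad\text{in }B_R(x_0).
\]
Apply Dynkin's formula to $e^{-\lambda t}F(X_t)$, stopped on leaving $B_R(x_0)$. With fact (2) of \S\ref{SEC2} this yields
\[
P_tF(x_0)\le e^{\lambda t}\Big(\kappa|a_0|+\frac4\kappa\int_0^tP_rq(x_0)dr+Ct\,\Pi\Big).
\]
Hence $G_{2\lambda+1}F(x_0)\le C(\kappa|a_0|+\delta_0/\kappa+\Pi)$. By Lemma~\ref{LM22}(2), on $B_1(x_0)$ we have
\begin{align}
|a_\perp|+|\nabla a_\perp|&\le C(\kappa|a_0|+\delta_0/\kappa+\Pi),\label{EQ3P}\\
|a|+|\nabla a|+|\nabla^2a|&\le C(|a_0|+\delta_0+\Pi),\label{EQ3A}
\end{align}
where \eqref{EQ3A} comes from $\kappa=1$. Also $h\le Ch_0$ there, by Lemma~\ref{LM22}(3).

\emph{Step 2.} We claim that, for some $r\in(0,1/2]$ independent of $x_0$, $\eps$ and $R$,
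\begin{equation}\label{EQ3L}
\int_{B_r(x_0)}h|\nabla n|\,dx\le C\big((h_0\delta_0)^{1/2}+\Pi\big).
\end{equation}
Suppose first that $\delta_0+\Pi\le|a_0|$. By \eqref{EQ3A} we can choose $r$ so that $|a|\ge|a_0|/2$ on $B_r(x_0)$. On this ball
\[
|\nabla n|\le\frac{|\nabla a_\perp|}{|a|}+\frac{|a_\perp||\nabla a|}{|a|^2}\le C\,\frac{(|a_0|\delta_0)^{1/2}+\Pi}{|a_0|},
\]
by \eqref{EQ3P} with $\kappa=(\delta_0/|a_0|)^{1/2}$ (let $\kappa\downarrow0$ if $\delta_0=0$). Since $h_0\le|a_0|$, this gives \eqref{EQ3L}.

Suppose next that $|a_0|<\delta_0+\Pi$. Test the identity $|a||\nabla n|^2=\Delta|a|-n\cdot\Delta a$ with a cut-off function supported in $B_1(x_0)$. By \eqref{EQ3A},
\[
\int_{B_r(x_0)}|a||\nabla n|^2dx\le C(\delta_0+\Pi).
\]
As $h\le|a|$, the Cauchy--Schwarz inequality bounds the left side of \eqref{EQ3L} by $C(h_0(\delta_0+\Pi))^{1/2}$. If $\Pi\le\delta_0$, this gives \eqref{EQ3L}. Otherwise $h_0\le|a_0|\le2\Pi$, and \eqref{EQ3L} follows again.

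\emph{Step 3.} Multiply \eqref{EQ3L} by $\omega(x_0)$, integrate over $x_0\in B_{2R}$, and use \eqref{EQ2W}. We get
\[
\Theta(B_R)\le C\Big(\int_{B_{2R}}\omega^2dx\Big)^{1/2}\Big(\int h\delta\,dx\Big)^{1/2}+C\,\Pi\int_{B_{2R}}\omega\,dx .
\]
Since $\omega^2\le\omega$, the proposition follows from \eqref{EQ3HD} and Lemma~\ref{LM31}(2).
\end{proof}

\section{One-dimensional symmetry}\label{SEC4}

\begin{theorem}\label{THM41}
Assume \textbf{(FM)}, \textbf{(HW)} and \textbf{(W)}. A monotone solution $u$ of \eqref{EQ1} with quadratic energy growth is one-dimensional. In particular, a monotone solution is one-dimensional if $u(x_1,x_2,x_3)\to1$ as $x_3\to+\infty$ for every $(x_1,x_2)$, or if $u(x_1,x_2,x_3)\to-1$ as $x_3\to-\infty$ for every $(x_1,x_2)$.
\end{theorem}

The second assertion follows from the first by Lemma~\ref{LM31}(1). For the first we show that the total dissipation is finite, and then that it is zero. Both steps rely on the following inequality.

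\begin{lemma}\label{LM42}
For $\rho\ge0$ put $\gamma(\rho)=\int_{|z|>\rho}(|z|^2\wedge|z|)J(dz)$ and
\[
S_\rho=\iint_{|z|\le\rho}|a||\tilde a|\,|n_3-\tilde n_3|\,|\zeta-\tilde\zeta|,\qquad
T=\iint(|z|\wedge1)\,\omega h|\nabla n|\,|\zeta-\tilde\zeta| .
\]
Then, with $C$ independent of $\rho$,
\begin{equation}\label{EQ4M}
\DD(B_R(\bar x))\le S_\rho+CT+C\eps\gamma(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Put $I=|a|\tilde h-h\,n\cdot\tilde a$, and let $I^*=|\tilde a|h-\tilde h\,\tilde n\cdot a$ be the same expression with the two points exchanged. Then $|I|\le C(|z|\wedge1)$ and
\[
I+I^*=D,\qquad I-I^*=|a||\tilde a|(\tilde n_3-n_3)(1+n\cdot\tilde n).
\]
The linearized equation gives
\[
\mathrm{p.v.}\!\int I\,J(dz)=h\,n\cdot La-|a|Lh=0 .
\]
Multiplying by $\zeta$ and symmetrizing, we obtain $\iint\Phi=0$, where
\begin{equation}\label{EQ4F}
\Phi:=I\zeta+I^*\tilde\zeta=\tfrac12D(\zeta+\tilde\zeta)+\tfrac12(I-I^*)(\zeta-\tilde\zeta)=D\tilde\zeta+I(\zeta-\tilde\zeta).
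\end{equation}
The integral converges absolutely by \eqref{EQ3D}. The middle expression in \eqref{EQ4F} gives
\begin{equation}\label{EQ4S}
\iint_{|z|\le\rho}\Phi\ge\iint_{|z|\le\rho}D\,(\zeta\wedge\tilde\zeta)-S_\rho .
\end{equation}

For the remaining jumps, let $\chi$ equal $1$, $1/2$ or $0$ according as $|u|<|\tilde u|$, $|u|=|\tilde u|$ or $|u|>|\tilde u|$. Exchanging the two points turns $\chi$ into $1-\chi$ and leaves $\Phi$ and $D$ unchanged. Hence
\begin{equation}\label{EQ4L}
\iint_{|z|>\rho}\Phi=2\iint_{|z|>\rho}\chi\Phi\ge\iint_{|z|>\rho}D\,(\zeta\wedge\tilde\zeta)+2\iint_{|z|>\rho}\chi I(\zeta-\tilde\zeta).
\end{equation}

We integrate the last term by parts. Let $Y:=|a|e_3-hMn$. Then $I=Y\cdot\nabla\tilde u$ and $Y\cdot\nabla u=0$. Since $\partial_3|a|=n\cdot M\nabla h$, we have
\[
\dv Y=-h\dv(Mn),\qquad\text{so}\qquad|\dv Y|\le Ch|\nabla n| .
\]
The horizontal part of $Y$ is $-\eps h(n_1,n_2)$, and $Y_3=|a|(n_1^2+n_2^2)\le|(a_1,a_2)|$. Thus $|Y|\le2\eps|\nabla u|\le C\eps$.

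For fixed $z$ consider the Lipschitz function of $x$
\[
K:=\operatorname{sgn}(\tilde u)\,(|\tilde u|-|u|)^+ .
\]
We have $Y\cdot\nabla K=\chi I$ almost everywhere. On $\{|u|<|\tilde u|\}$ this follows from $Y\cdot\nabla u=0$. On $\{|u|>|\tilde u|\}$ both sides vanish. On $\{|u|=|\tilde u|\}$ we have $\nabla K=0$ and $\nabla\tilde u=\pm\nabla u$ almost everywhere, so both sides vanish again. Moreover, by \eqref{EQ2W},
\[
|K|\le(1-|u|)\wedge|u-\tilde u|\le C(|z|\wedge1)\,\omega .
\]
It follows that
\begin{align*}
\Big|\int\chi I(\zeta-\tilde\zeta)dx\Big|&=\Big|\int K\dv\big((\zeta-\tilde\zeta)Y\big)dx\Big|\\
&\le C(|z|\wedge1)\int\omega\Big(h|\nabla n||\zeta-\tilde\zeta|+\eps|\nabla(\zeta-\tilde\zeta)|\Big)dx .
\end{align*}
The function $|\nabla(\zeta-\tilde\zeta)|$ is at most $C|z|R^{-2}$ and is supported in two balls of radius $2R$. So $\int\omega|\nabla(\zeta-\tilde\zeta)|dx\le C|z|$ by Lemma~\ref{LM31}(2). Integrating in $z$ and adding \eqref{EQ4S} and \eqref{EQ4L}, we obtain \eqref{EQ4M}.
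\end{proof}

\subsection{Finiteness of the dissipation}

\begin{proposition}\label{PRO43}
For each $\eps\in(0,1]$ we have $\DD(\RR^3)\le C\eps$. Moreover, if $\bar x=0$, then $T\to0$ as $R\to\infty$.
\end{proposition}

\begin{proof}
Let $g(R)=\sup_{\bar x}\DD(B_R(\bar x))$. By \eqref{EQ3D}, $g(R)\le CR^3$. The function $|\zeta-\tilde\zeta|$ is at most $C|z|/R$ and is supported in two balls of radius $2R$. Hence, by \textbf{(FM)} and Proposition~\ref{PRO32},
\[
T\le\frac CR\sup_y\Theta(B_{2R}(y))\le C\big(1+g(8R)\big)^{1/2}.
\]
Lemma~\ref{LM42} with $\rho=0$ now gives $1+g(R)\le C_1(1+g(8R))^{1/2}$ with $C_1\ge1$. Iterating, we get
\[
1+g(R)\le C_1^2\big(1+g(8^kR)\big)^{2^{-k}},
\]
and the last factor tends to $1$ as $k\to\infty$. Thus $\DD(\RR^3)<\infty$, and $\Theta(B_{2R}(y))\le CR$ for all $y$.

Now take $\bar x=0$. The jumps with $|z|>R/2$ contribute at most $CR\,J(|z|>R/2)$ to $T$, which tends to $0$. For $|z|\le R/2$, the function $\zeta-\tilde\zeta$ is supported in the shell $A_R=\{R/2\le|x|\le3R\}$. Cover $A_R$ by a bounded number of balls of radius $R/16$ centred in $A_R$. By Proposition~\ref{PRO32},
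\[
R^{-1}\Theta(A_R)\le C\,\DD(\{|x|\ge R/4\})^{1/2}+CR\,\Pi(R/16)\longrightarrow0 .
\]
Hence $T\to0$. Letting $R\to\infty$ in \eqref{EQ4M} with $\rho=0$ gives $\DD(\RR^3)\le C\eps$.
\end{proof}

\subsection{Vanishing of the dissipation}

Let $\nu=\nabla u/|\nabla u|$. The weight in $D$ degenerates where the level sets are steep. The factor $\eps$ in Proposition~\ref{PRO43} compensates for this.

\begin{lemma}\label{LM44}
$\iint|\nabla u||\nabla\tilde u|(\nu_3-\tilde\nu_3)^2<\infty$.
\end{lemma}

\begin{proof}
Consider a pair of points, labelled so that $\tilde\nu_3\le\nu_3$. Choose $\eps=2^{-j}$, $j\ge0$, with $\eps/2<\nu_3\le\eps$. For this $\eps$ we have $n_3=\varphi(\nu_3)$ and $\tilde n_3=\varphi(\tilde\nu_3)$, where
\[
\varphi(t)=\frac{t}{(t^2+\eps^2(1-t^2))^{1/2}},\qquad
\varphi'(t)=\frac{\eps^2}{(t^2+\eps^2(1-t^2))^{3/2}}\ge\frac1{3\eps}\quad\text{on }[0,\eps].
\]
Also $h\ge\eps|\nabla u|/2$ and $|\tilde a|\ge\eps|\nabla\tilde u|$. Therefore
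\[
D\ge\tfrac12h|\tilde a|(n_3-\tilde n_3)^2\ge\tfrac1{36}|\nabla u||\nabla\tilde u|(\nu_3-\tilde\nu_3)^2 .
\]
So the integrand is at most $36$ times the sum of the functions $D$ over $\eps=2^{-j}$. By Proposition~\ref{PRO43}, the integral is at most $C\sum_j2^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM41}]
Take $\eps=1$, so that $a=\nabla u$ and $n=\nu$, and take $\bar x=0$. Fix $\rho>0$ and let $R>2\rho$. By the Cauchy--Schwarz inequality and \eqref{EQ2W},
\[
S_\rho^2\le\Big(\iint_{|x|\ge R/2}|\nabla u||\nabla\tilde u|(\nu_3-\tilde\nu_3)^2\Big)\cdot\frac C{R^2}\int_{B_{3R}}\omega\,dx\int_{|z|\le\rho}|z|^2J(dz).
\]
By Lemmas~\ref{LM44} and \ref{LM31}(2), $S_\rho\to0$ as $R\to\infty$. Since also $T\to0$, \eqref{EQ4M} gives $\DD(\RR^3)\le C\gamma(\rho)$. Letting $\rho\to\infty$, we find $\DD(\RR^3)=0$.

By continuity, $\nu(x+z)=\nu(x)$ for all $x$ and all $z\in\operatorname{supp}J$. The periods of $\nu$ form a closed subgroup of $\RR^3$. If it were proper, there would be $\xi\ne0$ with $e^{i\xi\cdot z}=1$ on $\operatorname{supp}J$. Then $\psi(k\xi)=0$ for all integers $k$, contrary to \textbf{(HW)}. Hence $\nu$ is constant, and $u$ is one-dimensional.
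\end{proof}

\section{Solutions without limit conditions}\label{SEC5}

\begin{theorem}\label{THM51}
Assume that
\begin{itemize}
\item[(a)] $L$ is a stable operator with $1/\sqrt2<s<1$, or
\item[(b)] $L=\sum_{i=1}^3(-\partial_i^2)^s$ with $1/2<s<1$.
\end{itemize}
Then every bounded solution of $Lu=u-u^3$ in $\RR^3$ with $\partial_3u>0$ is one-dimensional.
\end{theorem}

Let $f(u)=u-u^3$. On functions of $(x_1,x_2)$, $L$ acts as a planar stable operator $\bar L$, whose spectral measure $\bar\mu$ is not concentrated on a line. In case (b), $\bar L=(-\partial_1^2)^s+(-\partial_2^2)^s$. In this section $\iint$ refers to the L\'evy measure of $\bar L$. A bounded solution of $\bar Lv=f(v)$ is \emph{stable} if
\[
Q(\phi):=\frac12\iint(\phi-\tilde\phi)^2-\int f'(v)\phi^2dx\ge0
\]
for all Lipschitz $\phi$ with compact support. The estimate of the variation along lines in the next proof adapts an idea of Cinti, Serra and Valdinoci \cite{CSV}.

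\begin{proposition}\label{PRO52}
In both cases, a stable solution $v$ of $\bar Lv=f(v)$ with $|v|\le1$ is constant or satisfies $\partial_ev>0$ in $\RR^2$ for some $e$.
\end{proposition}

\begin{proof}
Let $R\ge1$. In case (a) put $w=\nabla v$ and $b=R$. In case (b) put $w=\partial_1v$ and $b=R^s$. Let
\[
B=[-b,b]\times[-R,R],\qquad m=\sup_y\int_{y+B}|w|\,dx .
\]
Fix $\eta_0\in C_c^\infty(-3,3)$ with $0\le\eta_0\le1$ and $\eta_0=1$ on $[-2,2]$. Let $\eta$ be any translate of $\eta_0(x_1/b)\eta_0(x_2/R)$. Testing $\bar Lw=f'(v)w$ with $\eta^2w$ gives
\begin{equation}\label{EQ5Q}
Q(\eta|w|)+\iint\eta\tilde\eta\big(|w||\tilde w|-w\cdot\tilde w\big)=\frac12\iint w\cdot\tilde w\,(\eta-\tilde\eta)^2 .
\end{equation}
Both terms on the left are non-negative.

\emph{Step 1: the right side of \eqref{EQ5Q} is at most $CR^{-2s}m$.} For fixed $z$ the integrand is supported in two translates of $3B$, over which $|w|$ has integral at most $Cm$. In case (a), and for the jumps parallel to $e_2$ in case (b), it is enough to use $|\tilde w|\le C$ and $(\eta-\tilde\eta)^2\le C(R^{-2}|z|^2\wedge1)$. For the jumps $z=te_1$ in case (b), write $\tilde w=\partial_t(\tilde v-v)$ and integrate by parts in $t$. We have $|\tilde v-v|\le C(|t|\wedge1)$ and
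\[
\big|\partial_t\big((\eta-\tilde\eta)^2|t|^{-1-2s}\big)\big|\le Cb^{-2}|t|^{-2s}.
\]
Since $1<2s<2$, these jumps contribute at most $Cb^{-2}m=CR^{-2s}m$.

\emph{Step 2: a bound for $m$.} Let $\theta$ be a unit vector, with $\theta=e_1$ in case (b), and put $w_\theta=\partial_\theta v$. Then $|w||\tilde w|-w\cdot\tilde w\ge2w_\theta^+\tilde w_\theta^-$. Let $\ell=R^{2s/(1+2s)}$, and note that $\ell\le b$. On a segment $\Sigma$ of length $\ell$ parallel to $\theta$ we have $|\int_\Sigma w_\theta|\le2$. Therefore
\[
\int_\Sigma|w_\theta|\le2+2\Big(\int_\Sigma w_\theta^+\int_\Sigma w_\theta^-\Big)^{1/2}
\le2+2\Big(\ell^{1+2s}\int_\Sigma\int_\Sigma\frac{w_\theta^+(t)w_\theta^-(t')}{|t-t'|^{1+2s}}dt\,dt'\Big)^{1/2}.
\]
Cut the lines parallel to $\theta$ into such segments. Those meeting $y+B$ lie in $y+2B$, and their number, integrated over the lines, is at most $CbR/\ell$. Sum over these segments, and use the Cauchy--Schwarz inequality, \eqref{EQ5Q} and Step 1. In case (a), integrate also in $\bar\mu(d\theta)$ and use $\int|w\cdot\theta|\bar\mu(d\theta)\ge c|w|$. Since $\ell^{1+2s}=R^{2s}$, the result is
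\[
m\le CbR/\ell+C(bR/\ell)^{1/2}m^{1/2},\qquad\text{so}\qquad m\le CbR/\ell .
\]

\emph{Step 3.} The right side of \eqref{EQ5Q} is thus at most $CR^{\alpha}$, where
\[
\alpha=\frac{2-4s^2}{1+2s}\ \text{ in case (a)},\qquad\alpha=\frac{(1-2s)(1+s)}{1+2s}\ \text{ in case (b)}.
\]
In both cases $\alpha<0$. Centre $\eta$ at the origin and let $R\to\infty$. Then $Q(\eta|w|)\to0$. Since $Q\ge0$, the associated bilinear form satisfies $Q(\eta|w|,\phi)\to0$ for every $\phi\in C_c^\infty$. Hence $\bar L|w|=f'(v)|w|$ in the sense of distributions. By Lemma~\ref{LM22}, either $w\equiv0$ or $|w|>0$ everywhere.

In case (b), this shows that $\partial_1v$ vanishes identically or has a strict sign, and the same holds for $\partial_2v$. In case (a), suppose $|w|>0$. The second term of \eqref{EQ5Q} also tends to $0$, so $w/|w|$ is invariant under all jumps of $\bar L$ and is therefore constant.
\end{proof}

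\begin{proof}[Proof of Theorem~\ref{THM51}]
Some sequence of translates of $u$ converges to a solution which attains the value $c=\sup u$. Hence $c-c^3\ge0$, so $c\le1$. Likewise $u\ge-1$, and thus $|u|<1$ by strict monotonicity.

With $h=\partial_3u$, the Schr\"odinger form of $L-f'(u)$ at $h\sigma$ equals \eqref{EQ1H}, so it is non-negative. This property passes to $v_1=\lim_{t\to\infty}u(\cdot+te_3)$. Testing with $\phi(x_1,x_2)\eta_0(x_3/H)$, dividing by $H$ and letting $H\to\infty$ shows that $v_1$ is a stable solution of $\bar Lv_1=f(v_1)$.

If $v_1$ is not constant, Proposition~\ref{PRO52} gives a direction in which it increases strictly. Its limit $v_2$ in this direction is a stable solution which is invariant in that direction. If $v_2$ is not constant, the same step produces a constant limit $v_3$. The constant reached in this way is a zero of $f$, it is larger than $-1$, and $f'\le0$ there by stability. So it equals $1$.

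Regard all these functions as solutions on $\RR^3$. Applying Lemma~\ref{LM31}(1) at most three times, we find that $u$ has quadratic energy growth. Theorem~\ref{THM41} completes the proof.
\end{proof}

\begin{remark}
Conditions (a) and (b) enter only through Proposition~\ref{PRO52}. For a general spectral measure and $1/2<s\le1/\sqrt2$, we do not know whether the one-sided limit in Theorem~\ref{THM41} can be dropped. We make no assertion for $s\le1/2$, where \textbf{(FM)} fails.
\end{remark}

\end{document}
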